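\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\bC}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\SQ}{\operatorname{SQ}}
\newcommand{\VR}{\operatorname{Vect}(\mathbb R)}
\newcommand{\lu}{{\lambda,\mu}}
\newcommand{\lup}{{\lambda',\mu'}}
\newcommand{\px}{\partial_x}
\newcommand{\ep}{\epsilon}
\newcommand{\dfn}{\medbreak\noindent{\bf Definition.} }

\title[Equivalence of subquotients in all lengths]{The equivalence question for subquotients of pseudodifferential operator modules in all lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pseudodifferential operators between two tensor density modules on the line form a filtered module of the Lie algebra of vector fields. We finish the classification, begun by Conley and Larsen, of the subquotients of this filtration. They conjectured that in the non-resonant cases of length at least~6, all equivalences come from conjugation and the de Rham differential. We prove this, apart from explicit families of direct sums in lengths 6, 7, and~8, for which it fails. We also settle every resonant case. In lengths at least~6, resonance produces exactly one further family of equivalences. It has length~6 and is parametrized by a plane cubic. From length~9 on there are no exceptions, and this bound is sharp.
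\end{abstract}

\maketitle

\section{Introduction}

Write $\VR$ for the Lie algebra $\bC[x]\px$, and $\F_\lambda=dx^\lambda\bC[x]$ for its module of tensor densities of degree $\lambda\in\bC$. The pseudodifferential operators from $\F_\lambda$ to $\F_\mu$ of orders $k,k-1,k-2,\ldots$ form a $\VR$-module $\Psi^k_\lu$. We wish to know which of the modules
$$\SQ^{k,l}_\lu:=\Psi^k_\lu/\Psi^{k-l}_\lu$$
are equivalent. The integer $l$ is called the length.

The problem goes back to Duval and Ovsienko \cite{DO97}. Modules of differential operators on the line were classified by Gargoubi and Ovsienko \cite{GO96} for $\lambda=\mu$, and by Gargoubi \cite{Ga00} without this restriction. Lecomte and Ovsienko \cite{LO99} treated pseudodifferential subquotients with $\lambda=\mu$.

The closest work to ours is that of Conley and Larsen \cite{CL15}, who allowed all parameters to vary. They solved the problem for $l\le4$, and for $l=5$ in the non-resonant and self-dual cases. They conjectured that for non-resonant modules with $l\ge6$, conjugation and the de Rham differential account for all equivalences. They announced this for $l\ge8$, deferring the proof, and left lengths 6 and~7 open: length~6 led to a Gr\"obner basis which their software could not compute. These two lengths and the remaining resonant cases are again listed as open in \cite{Co13}, and we know of no later progress on them.

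We answer the question in all of the remaining cases. Theorem~\ref{main} shows that for $l\ge6$ there are just two other sources of equivalences. First, a module of length at most~8 may be a direct sum of two modules of length at most~4, and then it inherits their equivalences. The conjecture, and also the announced result for $l=8$, must be amended to exclude these sums. So amended, the conjecture is true. Second, the self-dual resonant composition series of length~6 carries a curve of exceptional equivalences. One of them is
\begin{equation}\label{example}
\D^5_{-2/3,\,7/3}\ \cong\ \Psi^{-1}_{7/3,\,-2/3}\big/\Psi^{-7}_{7/3,\,-2/3},
\end{equation}
where $\D^k_\lu$ is the module of differential operators of order at most~$k$.

Our basic polynomials are those of \cite{CL15}, which come from the formulas of Cohen, Manin, and Zagier \cite{CMZ97}. We rederive them by means of step operators, so as to cover resonant and non-resonant parameters together. The main new idea concerns the elimination in length~6. Equivalent modules give two points of a plane lying on a common member of each of three pencils of conics. We take as unknown the line joining the points. The three conditions then become linear, and their determinant splits into four simple factors.

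The article is arranged as follows. Section~\ref{Dfns} fixes notation and recalls the known equivalences. Sections~\ref{High} and~\ref{Five} state the results for $l\ge6$ and $l=5$. Section~\ref{Steps} develops the step operators, and Section~\ref{Secants} studies the joining lines. The theorems are proven in Section~\ref{Proofs}, and Section~\ref{Remarks} contains two remarks.

\section{Definitions and background}\label{Dfns}

Let $(y)_r:=y(y-1)\cdots(y-r+1)$, and put
$$\delta:=\mu-\lambda,\quad z:=\lambda+\mu-1,\quad \gamma:=3z^2,\quad n:=\delta-k,\quad k_j:=k-j.$$
The elements of $\Psi^k_\lu$ are the series $dx^\delta\sum_{j\ge0}f_j\px^{k-j}$ with $f_j\in\bC[x]$. The vector field $h\px$ sends $dx^\delta f\px^r$ to
\begin{equation}\label{action}
dx^\delta\Bigl\{\bigl(hf^{(1)}+(\delta-r)h^{(1)}f\bigr)\px^r-f\sum_{i\ge1}\binom ri\Bigl(\lambda+\frac{r-i}{i+1}\Bigr)h^{(i+1)}\px^{r-i}\Bigr\}.
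\end{equation}
The order filtration of $\SQ^{k,l}_\lu$ has quotients $\F_n,\ldots,\F_{n+l-1}$, and equivalent modules have the same $n$ and~$l$. One calls $n$ {\em resonant\/} if $-2n\in\{0,1,\ldots,2l-4\}$. We fix $n$ and $l$ and compare
$$M:=\SQ^{k,l}_\lu,\qquad M':=\SQ^{k',l}_\lup,\qquad k=\delta-n,\quad k'=\delta'-n.$$
A prime always indicates evaluation at $(\lup)$. We write $P=(\gamma,\delta)$ and $P'=(\gamma',\delta')$, and we call $k$ the {\em order\/} of~$P$.

We use four facts from \cite[Section~2]{CL15}. The last is due to Conley \cite{Co05}.
\begin{itemize}
\item {\em Conjugation.} $\SQ^{k,l}_\lu\cong\SQ^{k,l}_{1-\mu,1-\lambda}$. Hence $P$ determines the class of~$M$.
\item {\em The de Rham differential.} $M\cong M'$ whenever $\{P,P'\}$ is a {\em de Rham pair\/} $\{(3(\nu+1)^2,\nu),\,(3\nu^2,\nu+1)\}$, $\nu\in\bC$.
\item {\em Splitting.} If $k\in\{0,\ldots,l-2\}$, then $M=\D^k_\lu\oplus\SQ^{-1,l-k-1}_\lu$.
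\item {\em Duality.} $M\cong M'$ if and only if $\SQ^{l-2-k,l}_{\mu,\lambda}\cong\SQ^{l-2-k',l}_{\mu',\lambda'}$. On parameters, duality is the map $(n,k,\gamma,\delta)\mapsto(2-l-n,\,l-2-k,\,\gamma,\,-\delta)$.
\end{itemize}

\dfn Let $\approx$ be the equivalence relation on $\bC^2$ generated by the de Rham pairs. Its classes are single points, de Rham pairs, and the triple $\{(0,-1),(3,0),(0,1)\}$.

\medbreak
Put $e_i:=x^{i+1}\px$ and $\xi_j:=dx^\delta\px^{k-j}$. {\em Weights\/} are eigenvalues of $e_0$, and {\em lowest weight vectors\/} are weight vectors killed by $e_{-1}$. The vector $x^a\xi_j$ has weight $n+j+a$, and $e_{-1}$ differentiates its coefficient. Therefore every equivalence $M\to M'$ is triangular:
\begin{equation}\label{tri}
x^a\xi_j\ \mapsto\ \ep_j\,x^a\xi'_j+(\text{terms of lower order}),\qquad \ep_j\in\bC^\times.
\end{equation}
In particular, it sends $\xi_j$ to $\ep_j\xi'_j$ and induces equivalences on all subquotients of the order filtration.

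\dfn A function $f$ of $(\lu)$ has {\em multiplier\/} $\chi\in\bC^\times$ if $f'=\chi f$. Several functions are {\em linked\/} if they have a common multiplier.

\medbreak
For $m=n+j$, set
\begin{align*}
A_j&:=\gamma-(2m+1)\delta-(m^2+m+1),\\
D_j&:=\gamma-3(m+1)\delta-3,\\
C_j&:=\gamma-\delta^2-\tfrac45(2m+3)\delta-\tfrac15(2m^2+6m+7),\\
E_j&:=\gamma-\delta^2-2(m+2)\delta-3,\\
H_j&:=A_{j+1}\bigl(A_{j+1}-\tfrac15[(2m+3)k_j-3m+3]\bigr)-\gamma k_jk_{j+3}.
\end{align*}
In \cite{CL15} these appear as $B_{m+2,m}$, $\gamma^{-1/2}B_{m+3,m}$, $B_{420}$, $\gamma^{-1/2}B_{5320}$, and $B_{4310}$. We also write
\begin{gather*}
\hat A_j:=(k_j)_2A_j,\qquad \hat D_j:=(k_j)_3\,zD_j,\qquad \hat C_j:=(k_j)_4C_j,\\
\hat E_j:=(k_j)_5\,zE_j,\qquad \hat H_j:=(k_j)_4(k_{j+1})_2H_j.
\end{gather*}
The following identities are obtained by expanding. They remain true if one adds $j$ to $n$ and to every index.
\begin{equation}\label{lin}
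\begin{aligned}
A_0-D_0&=(n+2)k_{-1}, & A_1-D_0&=nk_3,\\
C_0-E_0&=\tfrac25(n+4)k_{-1}, & C_1-E_0&=\tfrac25nk_5,\\
A_0-C_0&=k_{-1}\bigl(\delta+\tfrac{3n+2}5\bigr),\quad & A_2-C_0&=k_4\bigl(\delta+\tfrac{3n+7}5\bigr),
\end{aligned}
\end{equation}
\begin{gather}
A_0D_2-A_3D_0=6(n+2)E_0,\label{Eid}\\
A_1\bigl(A_0A_2+(2n+1)(2n+5)C_0\bigr)-\gamma D_0D_1=n(n+3)H_0.\label{Hid}
\end{gather}
Let $\ell_j:=2(2m+3)\delta+m^2+3m+6$. On the line $\gamma=0$ we have
\begin{equation}\label{gzero}
\begin{gathered}
C_0=1-\delta^2-\tfrac25\ell_0,\qquad H_0=-\tfrac35A_1\ell_0,\\
A_0A_2+(2n+1)(2n+5)C_0=-\tfrac35n(n+3)\ell_0.
\end{gathered}
\end{equation}

\section{Results in lengths $l\ge6$}\label{High}

Here is our main result. Its proof, like those of the other statements in this section and the next, is in Section~\ref{Proofs}.

\begin{thm}\label{main}
Let $l\ge6$ and let $n\in\bC$ be arbitrary. Then $M\cong M'$ if and only if at least one of the following holds.
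\begin{enumerate}
\item[(i)] $P\approx P'$.
\item[(ii)] $l\le8$, and after replacing $P$ and $P'$ by suitable points of their $\approx$-classes, $k=k'\in\{l-5,\ldots,3\}$ and
$$\D^k_\lu\cong\D^k_\lup,\qquad \SQ^{-1,l-k-1}_\lu\cong\SQ^{-1,l-k-1}_\lup.$$
\item[(iii)] $l=6$, $n=-2$, $P'=(\gamma,-\delta)$, $(\delta+2)_5\,A_0A_1A_2A_3\ne0$, and
$$3\gamma^2=(5\gamma-6)(\delta^2-1).$$
\end{enumerate}
\end{thm}

The modules in (ii) have length at most~4, so they are classified in \cite[Sections~3 and~4]{CL15}. The inequality in (iii) removes only finitely many points from the cubic. The point $(\frac43,3)$ gives~(\ref{example}).

To make the non-resonant case explicit, put
$$Z_1(\delta):=\emptyset,\quad Z_2(\delta):=\{3(\delta-1)^2\},\quad Z_3(\delta):=\{3(\delta-1)^2,\ 0,\ (\delta-1)(3\delta-7)\}.$$

\begin{cor}\label{nonres}
Let $l\ge6$ and let $n$ be non-resonant. Then $M\cong M'$ if and only if, up to $\approx$, either $P=P'$, or
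$$k=k'\in\{l-5,\ldots,3\}\quad\text{and}\quad\gamma,\gamma'\notin Z_k(\delta)\cup Z_{l-2-k}(-\delta).$$
\end{cor}

\begin{cor}\label{sharp}
Suppose that $l\ge9$, or that $M$ is indecomposable, $l\ge6$, and $(l,n)\ne(6,-2)$. Then $M\cong M'$ if and only if $P\approx P'$.
\end{cor}

The bound $9$ cannot be lowered: by Corollary~\ref{nonres}, each non-resonant $n$ has an infinite equivalence class with $l=8$ and $k=3$.

\section{Results in length 5}\label{Five}

By duality we may suppose that $\operatorname{Re}n\ge-\frac32$. For $n$ non-resonant or equal to $-\frac32$, the next theorem restates results of \cite{CL15}. For $n=0$, $-\frac12$, and $-1$, it is an explicit form of their general resonant criterion \cite[Proposition~7.14]{CL15}. We include it, with an independent proof, so that all lengths are covered.

\begin{thm}\label{five}
Let $l=5$ and $\operatorname{Re}n\ge-\frac32$. Then $M\cong M'$ if and only if there are $\ep_0,\ldots,\ep_4\in\bC^\times$ with the following properties.
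\begin{enumerate}
\item[(i)] The functions $\hat A_j$ $(j=0,1,2)$, $\hat D_j$ $(j=0,1)$, and $\hat C_0$ have multipliers $\ep_{j+2}/\ep_j$, $\ep_{j+3}/\ep_j$, and $\ep_4/\ep_0$, respectively.
\item[(ii)] If $n=0$, then $\delta z$ has multiplier $\ep_1/\ep_0$ and $\hat H_0$ has multiplier $\ep_4\ep_3/\ep_1\ep_0$.
\item[(iii)] If $n=-1$, then $\delta z$ has multiplier $\ep_2/\ep_1$. If moreover $\hat A_2=0$, then $(\delta)_4\,z$ has multiplier $\ep_4/\ep_1$.
\end{enumerate}
\end{thm}

\section{Step operators}\label{Steps}

The idea of passing between lowest weight vectors by elements of an enveloping algebra is that of Mickelsson's step algebras \cite{Mi73}. For lowest weight methods over $\VR$, see \cite{Co01,CG24}.

\subsection{Operators of degree at most 5}
Let $U=\bigoplus_rU_r$ be the enveloping algebra of the span of $e_1,e_2,\ldots$, graded by $\deg e_i=i$. Let $V_m=U\xi$ be the $\VR$-module freely generated by a lowest weight vector $\xi$ of weight~$m$. Call $S\in U_r$ a {\em step operator at $m$\/} if $e_{-1}S\xi=0$ in $V_m$. From $[e_i,e_j]=(j-i)e_{i+j}$ one finds the step operators
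\begin{align*}
S_2(m)&:=3e_1^2-2(2m+1)e_2,\\
S_3(m)&:=-3e_1^3+6(m+1)e_1e_2-3(m+1)(m+2)e_3,\\
S_4(m)&:=-4e_2^2+6e_1e_3-\tfrac{12}5(m+4)e_4.
\end{align*}
We abbreviate the step operator $S_i(m+r)S_r(m)$ to $S_iS_r$. Since
\begin{equation}\label{S3}
S_3(0)=-S_2(1)e_1,\qquad S_3(-2)=-e_1S_2(-2),
\end{equation}
the difference $S_3S_2-S_2S_3$ vanishes at $m=-2$. Thus
$$S_5(m):=\frac{S_3S_2-S_2S_3}{6(m+2)}$$
is polynomial in $m$, and it is a step operator at every $m$.

\begin{lemma}\label{steps}
\begin{enumerate}
\item[(i)] For $m=n+j$, the operators $S_2$, $S_3$, $S_4$, $S_5$ send $\xi_j$ to $\hat A_j\xi_{j+2}$, $\hat D_j\xi_{j+3}$, $\hat C_j\xi_{j+4}$, $\hat E_j\xi_{j+5}$. If $m=0$, then $e_1\xi_j=-\delta z\,\xi_{j+1}$.
\item[(ii)] At every $m$, the step operators of degrees $2$, $3$, $4$, $5$ have bases $\{S_2\}$, $\{S_3\}$, $\{S_2S_2,S_4\}$, $\{S_2S_3,S_5\}$. The element $e_1$ is a step operator only at $m=0$.
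\end{enumerate}
\end{lemma}

\begin{proof}
A step operator of degree $r$ sends $\xi_j$ to a multiple of $\xi_{j+r}$, so we may compute modulo the $U$-stable subspace $x\Psi^k_\lu$. Put $a=m-z$ and $b=1-\lambda=\frac12(1+\delta-z)$. By~(\ref{action}),
\begin{equation}\label{ei}
e_i\xi_{j+t}\equiv(k_{j+t})_i\,\bigl(a+t+(i-1)b\bigr)\,\xi_{j+t+i}\qquad(i\ge1).
\end{equation}
Part (i) now follows from (\ref{Eid}) and the identities
\begin{align*}
3a(a+1)-2(2m+1)(a+b)&=A_j,\\
-3a(a+1)(a+2)+6(m+1)(a+b)(a+2)-3(m+1)(m+2)(a+2b)&=zD_j,\\
-4(a+b)(a+b+2)+6(a+2b)(a+3)-\tfrac{12}5(m+4)(a+3b)&=C_j.
\end{align*}

For (ii), compute $e_{-1}S\xi$ as $S$ runs through
$$e_2;\qquad e_3,\ e_1e_2;\qquad e_4,\ e_1e_3,\ e_1^2e_2;\qquad e_5,\ e_1e_4,\ e_2e_3,\ e_1^2e_3,\ e_1^3e_2.$$
Each result contains exactly one ordered monomial not met before, with a non-zero coefficient independent of $m$. Hence $e_{-1}:U_r\xi\to U_{r-1}\xi$ is onto for $2\le r\le5$, and its kernels have dimensions $1,1,2,2$. The listed operators are independent because their coefficients in (i) are independent functions of $(\lu)$. Finally, $e_{-1}e_1\xi=2m\xi$.
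\end{proof}

\subsection{Weight zero}
The module $\F_m$ is generated by $dx^m$ if $m\ne0$, but $\F_0$ needs the generator $x$. This gives rise to an extra parameter $\zeta$, as in \cite[Proposition~7.14]{CL15}. The limit used below is analogous to those of \cite{CS04}.

Let $\tilde V_m=U\xi\oplus U\eta$ be obtained from $V_m$ by freely adjoining a vector $\eta$ of weight $m+1$ with $e_{-1}\eta=\xi$. Consider three pairs $(S,T)$ of step operators, of degrees $(r,r-1)$ for $r=3,4,5$:
$$(S_3,\,-S_2),\qquad\bigl(S_2S_2+(2m+1)(2m+5)S_4,\,-3S_3\bigr),\qquad(S_5,\,-S_4).$$
We claim that $S(0)=T(1)e_1$ in each case. For $r=3$ this is~(\ref{S3}). At $m=0$ and modulo $Ue_1$, we have $S_2S_2\equiv20e_2^2-12e_4\equiv-5S_4$, $S_2S_3\equiv0$, and
$$S_3S_2\equiv6(e_1^3-6e_1e_2+12e_3)e_2\equiv6\bigl(6e_5-6(2e_3e_2+e_5)+12e_3e_2\bigr)=0.$$
So for $r=4,5$ we have $S(0)=T_0e_1$ for some $T_0$, which is a step operator at~$1$ because $Ue_1\xi\cong V_1$. By Lemma~\ref{steps}, $T_0$ is determined by its coefficient. At $n=0$, (\ref{lin}) and (\ref{Hid}) give $A_0A_2+5C_0=3z^2D_1$ and $E_0=C_1$. Hence $T_0=T(1)$.

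It follows that
$$\omega_r:=m^{-1}\bigl(S(m)\xi-T(m+1)(e_1\xi-2m\eta)\bigr)\in\tilde V_m$$
is polynomial in $m$. It is killed by $e_{-1}$ for $m\ne0$, and so for all $m$. For $m=n+j$, write $S\xi_j=c_r\xi_{j+r}$ and $T\xi_{j+1}=d_r\xi_{j+r}$. By~(\ref{ei}), the homomorphism $\xi\mapsto\xi_j$, $\eta\mapsto x\xi_j+\zeta\xi_{j+1}$ sends $\omega_r$ to $(\bar c_r+2\zeta d_r)\xi_{j+r}$, where $\bar c_r$ is the polynomial
$$\bar c_r:=m^{-1}\bigl(c_r-k_j(m-z)d_r\bigr).$$
For example, (\ref{lin}) gives
\begin{equation}\label{c3}
\bar c_3=k_j\hat A_{j+1}-(k_j)_4\,z.
\end{equation}
An equivalence (\ref{tri}) sends $x\xi_j$ to $\ep_j(x\xi'_j+\zeta\xi'_{j+1})$ for some $\zeta$. Therefore
\begin{equation}\label{zeta}
\ep_{j+r}\,\bar c_r=\ep_j\,(\bar c'_r+2\zeta d'_r)\qquad(j+r<l),
\end{equation}
with $\zeta$ independent of $r$.

\subsection{Conditions for equivalence}
Define
$$X_+:=k_3E_0-\tfrac25k_5D_0,\qquad X_-:=k_1E_0-\tfrac25k_{-1}D_2,\qquad\hat X_+:=(k)_5(k_1)_2\,zX_+.$$
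By (\ref{lin}), $A_1E_0-D_0C_1=nX_+$.

\begin{prop}\label{nec}
Given an equivalence (\ref{tri}), the following hold whenever the scalars $\ep_i$ involved are defined.
\begin{enumerate}
\item[(i)] $\hat A_j$, $\hat D_j$, $\hat C_j$, $\hat E_j$ have multipliers $\ep_{j+r}/\ep_j$, with $r=2,3,4,5$, respectively. If $n+j=0$, then $\delta z$ has multiplier $\ep_{j+1}/\ep_j$.
\item[(ii)] $\hat X_+$ has multiplier $\ep_5\ep_3/\ep_1\ep_0$. If $n+j\ne-3$, then $\hat H_j$ has multiplier $\ep_{j+4}\ep_{j+3}/\ep_{j+1}\ep_j$.
\item[(iii)] For all $n$ and $j+4<l$, the functions $\hat A_j\hat A_{j+1}\hat A_{j+2}$, $\hat A_{j+1}\hat C_j$, $\hat D_j\hat D_{j+1}$, and $\hat H_j$ are linked.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is immediate from Lemma~\ref{steps}. By (i) and (\ref{zeta}), the polynomial
$$\bar c_rd_3-\bar c_3d_r=m^{-1}(c_rd_3-c_3d_r)$$
has multiplier $\ep_{j+r}\ep_{j+3}/\ep_{j+1}\ep_j$. It equals $-(m+3)\hat H_j$ for $r=4$, and $-\hat X_+$ for $r=5$, $j=0$. This proves (ii), and also (iii) unless $n+j=-3$. In that case apply duality to the length~5 subquotient beginning with $\F_{-3}$. This preserves the four functions and replaces $-3$ by~$0$.
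\end{proof}

For sufficiency we use the next lemma.

\begin{lemma}\label{suff}
Let $V$ be a finite direct sum of modules $V_m$ and $\tilde V_m$, and let $\pi:V\to M$ and $\pi':V\to M'$ be surjective homomorphisms. Suppose that their kernels contain the same lowest weight vectors, and that the weights of these have positive real part. Then $M\cong M'$.
\end{lemma}

\begin{proof}
Let $K$ be either kernel. Since $e_{-1}$ is locally nilpotent, all weights of $K$ have positive real part. From $e_{-1}e_1=e_1e_{-1}+2e_0$ and induction on $\nu$, the eigenvalues of $e_{-1}e_1$ on the weight space $K_\nu$ have positive real part. Hence $K_{\nu+1}=e_1K_\nu\oplus(K_{\nu+1}\cap\ker e_{-1})$. So $K$ is generated by its lowest weight vectors, and the two kernels coincide.
\end{proof}

\section{Secants of the equivalence pencils}\label{Secants}

Throughout this section $l=6$. We use the coordinates
$$N:=n+2,\qquad w:=\delta+N,\qquad g:=\gamma-2N\delta-N^2-3,$$
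in which duality is $(N,w,g)\mapsto(-N,-w,g)$. Writing $E$ for $E_0$, we have
\begin{gather*}
A_0=g+3w,\quad A_1=g+w+2,\quad A_2=g-w+2,\quad A_3=g-3w,\\
D_j=g-Nw+2N^2+3(1-j)(w-N),\qquad E=g-w^2+2Nw,\\
\gamma=g+2Nw-N^2+3,\qquad k_j=w-2N+2-j.
\end{gather*}

\subsection{Three equations}
For distinct points $P$ and $P'$ put
$$f\wedge h:=(fh'-f'h)/(w-w'),$$
using the denominator $g-g'$ instead when $w=w'$. Define
\begin{gather*}
W:=A_0D_2\wedge E=A_3D_0\wedge E,\\
Y_+:=A_3k_3\wedge E+\tfrac25A_1A_3\wedge k_5,\qquad
Y_-:=A_0k_1\wedge E+\tfrac25A_0A_2\wedge k_{-1}.
\end{gather*}

\begin{lemma}\label{links}
Suppose that $M\cong M'$, $P\ne P'$, and $(k)_5(k')_5\ne0$.
\begin{enumerate}
\item[(i)] Each of $A_0,\ldots,A_3$, $zD_0,zD_1,zD_2$ vanishes at both points or at neither.
\item[(ii)] For $j=0,1$, the functions $A_jA_{j+2}$ and $C_j$ are linked. So are $A_jA_{j+1}A_{j+2}$, $A_{j+1}C_j$, $\gamma D_jD_{j+1}$, and $H_j$.
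\item[(iii)] If $\gamma\gamma'\ne0$, then $W=Y_+=Y_-=0$ and $X_-\wedge A_2E=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(k_j)_r=(k)_{j+r}/(k)_j$, the Pochhammer symbols in Proposition~\ref{nec} can be absorbed into the $\ep_j$. This gives (i) and (ii). For $\gamma\gamma'\ne0$ it also gives $W=0$ and $X_+\wedge A_1E=0$. By (\ref{lin}),
$$A_1A_3\wedge C_1-W=(N-2)Y_+,$$
so $Y_+=0$ if $N\ne2$. If $N=2$, then $E=C_1$ and $X_+=k_3C_1-\frac25k_5A_1$. By Proposition~\ref{nec}, the functions $A_1$, $A_3$, $C_1$, $X_+$ then have multipliers of the form $\alpha$, $\beta$, $\alpha\beta$, $\alpha^2\beta$. The numerator of $Y_+$ is therefore $\alpha^{-1}A_3(\alpha^2\beta X_+-X'_+)=0$. The two remaining equations follow by duality.
\end{proof}

Suppose that $w\ne w'$. Write the line through $P$ and $P'$ as
$$L:\quad g=\sigma w+R,$$
and set $p=ww'$ and $s=w+w'$. If $f$ and $h$ restrict to the quadratics $\sum f_iw^i$ and $\sum h_iw^i$ on $L$, then
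$$f\wedge h=(f_2h_1-f_1h_2)p+(f_2h_0-f_0h_2)s+(f_1h_0-f_0h_1).$$
This yields
\begin{equation}\label{system}
\begin{aligned}
\tfrac54(Y_--Y_+)={}&12\sigma\,p+[10R+3\sigma^2-4\sigma N-9]\,s\\
&+6\sigma(R+1)-12N(2R+1),\\[3pt]
\tfrac52(Y_-+Y_+)={}&[5R+7\sigma^2+9]\,p+[5R(\sigma-2N)-4N(\sigma^2-3)+12\sigma]\,s\\
&+3R^2+23R+36-8\sigma N(R+1)+20N^2R,\\[3pt]
W={}&[R(2\sigma-N)+(\sigma^2-9)(\sigma+N)]\,p\\
&+R[R+2N^2+\sigma^2-\sigma N-9]\,s+R[R(\sigma-3N)-4N^3+9N].
\end{aligned}
\end{equation}
Let $\Lambda$ be the $3\times3$ matrix of coefficients of $(p,s,1)$ in~(\ref{system}). Expanding its determinant gives the key identity
\begin{equation}\label{det}
\det\Lambda=\rho\,\Pi_-\,\Pi_+\,\bigl(\sigma(R+4)+4N\bigr),
\end{equation}
where
$$\rho:=4R+9-\sigma^2,\qquad\Pi_\pm:=R+(\sigma\mp3)(2N\pm3).$$

The first three factors have simple meanings. The equation $\Pi_-=0$ says that $L$ contains the point $A_0=k_{-1}=0$, at which $D_0$, $C_0$, and $E$ also vanish. The equation $\Pi_+=0$ is its dual. If $\rho=0$, then the points of $L$ with
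\begin{equation}\label{dR}
w=\tfrac16(4N-\sigma)\pm\tfrac12
\end{equation}
form a de Rham pair. By Lemma~\ref{links} and continuity, $W$, $Y_\pm$, and $\gamma D_0D_1\wedge A_0A_1A_2$ vanish on every de Rham pair.

\subsection{The last factor}
The zeroes of the last factor of (\ref{det}) are parametrized by
\begin{equation}\label{uv}
\sigma=2v,\qquad R=-4-2u,\qquad N=uv.
\end{equation}
Here $\rho=-(4v^2+8u+7)$. Define $q(w):=q_2w^2+q_1w+q_0$ and $\Xi$ by
\begin{gather*}
q_2:=4v^2-10u-11,\qquad q_1:=12v(u+1)(2u-1),\\
q_0:=-2(4v^2u^3+6u^2+u-4),\\
\Xi:=\bigl((2u+1)^2-4N^2\bigr)\bigl((u+2)^2-4N^2\bigr).
\end{gather*}

\begin{lemma}\label{residual}
On the line given by (\ref{uv}), the following hold.
\begin{enumerate}
\item[(i)] $\Lambda\,(q_0,-q_1,q_2)^t=0$. If $\rho\,\Pi_-\Pi_+\ne0$, this vector spans $\ker\Lambda$.
\item[(ii)] If $\Xi=0$, then $q$ has a root in common with $A_1$ or $A_2$.
\item[(iii)] If $q$ has two distinct roots and $\wedge$ is formed with them, then
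$$q_2^2\,(H_0\wedge A_0A_1A_2)=4v\,(N-1)(N+2)\,\rho\,\Pi_-\,\Xi.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The equation in (i) is a substitution. Suppose that $\rho\,\Pi_-\Pi_+\ne0$. By (\ref{det}) we have $\partial_N\det\Lambda\ne0$, so some $2\times2$ minor is non-zero and $\Lambda$ has rank~2. It remains to see that $q\ne0$. If $q_1=q_2=0$, then $(u,v)$ is $(-\frac{11}{10},0)$, $(-1,\pm\frac12)$, or $(\frac12,\pm2)$. In these cases $q_0\ne0$, $\rho=0$, and $\Pi_-\Pi_+=0$, respectively.

For (ii), evaluate at $w=u$ and $w=-2u$:
\begin{align*}
q(u)&=(2N-u-2)(1-2u)(2N-5u-4),\\
A_1(u)&=-k_0(u)=2N-u-2,\\
q(-2u)&=2(2N+2u+1)\bigl(2N(2-u)-10u^2-9u+4\bigr),\\
A_1(-2u)&=2k_3(-2u)=-2(2N+2u+1).
\end{align*}
In view of (\ref{lin}), the polynomials $q,A_1,D_1$ share a root if $u+2=2N$, and $q,A_1,D_0$ share one if $2u+1=-2N$. The symmetry $(v,w)\mapsto(-v,-w)$ gives the same for $q,A_2,D_1$ if $u+2=-2N$, and for $q,A_2,D_2$ if $2u+1=2N$.

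For (iii) we may take the parameters generic, both sides being polynomials in $(u,v)$. Put $F=\gamma D_0D_1$, $G=A_0A_1A_2$, and $\Phi=q_2^2\,(F\wedge G)$. On $L$ one has
\begin{equation}\label{qid}
(2-v)A_0A_2+5(2u+1-2N)C_0=(1-v)\,q,
\end{equation}
so $A_0A_2\wedge C_0=0$. By (\ref{Hid}), it is therefore enough to prove that
\begin{equation}\label{Phi}
\Phi=-4v\,(N^2-1)(N^2-4)\,\rho\,\Pi_-\,\Xi.
\end{equation}

Fix a generic $N$ and substitute $v=N/u$ and $w=uy$. Then
$$q=(4N^2-11u^2-10u^3)\,y^2+12N(u+1)(2u-1)\,y-2(4N^2u+6u^2+u-4),$$
and the linear factors of $F$ and $G$ have degree one in $u$. If $\Phi$ is formed using the variable $y$ instead of $w$, the result is $u^5\Phi$. This is a quadratic form in the three displayed coefficients of $q$, and it is bilinear in $F$ and $G$. So it is a polynomial in $u$ of degree at most~12. The coefficients of $u^3$ in $F$ and $G$ are both $-8+12y+O(y^2)$, so the term of degree~12 vanishes.

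The polynomial $u^3\rho\,\Pi_-\Xi$ has nine distinct non-zero roots $u$, and $\Phi$ vanishes at each of them:
\begin{itemize}
\item If $\rho=0$, the roots of $q$ are the de Rham pair (\ref{dR}).
\item If $\Pi_-=0$, then $w=2N-3$ is a root of $A_0$, $D_0$, and $C_0$, and so of $F$, $G$, and $q$, by (\ref{qid}).
\item If $2u+1=2N$, then $q$ divides $G$, by (\ref{qid}).
\item At the other three roots of $\Xi$, we saw above that $F$, $G$, and $q$ share a root.
\end{itemize}
Thus $u^5\Phi=u^3\rho\,\Pi_-\Xi\,\psi(u)$, where $\deg\psi\le2$. Let $\kappa=-4N(N^2-1)(N^2-4)$.

Near $u=0$, the roots of $q$ satisfy $Ny_1=1+O(u)$ and $Ny_2=2+(2N^2-\frac{11}2)u+O(u^2)$. This gives
\begin{gather*}
F(y_1)=-2(N^2-1)^2(2N+1)(N-2)+O(u),\qquad G(y_1)=O(u^2),\\
G(y_2)=4N^{-1}(N+2)(2N-1)(2N-3)\,u+O(u^2).
\end{gather*}
At $u=0$ we have $u^3\rho\,\Pi_-\Xi=-32N^3(N^2-1)(4N^2-1)(2N-3)$. Hence $\psi=\kappa u+O(u^2)$.

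At $u=-1$ we have $q=(4N^2-1)(y^2+2)$, and modulo $q$,
\begin{align*}
F&\equiv(1-N^2)\bigl[3(4N^3-5N^2-4N+2)\,y+2(N-1)(2N^3-N^2-14N-2)\bigr],\\
G&\equiv-2(4N^2-1)\bigl[(2N-3)\,y-2\bigr].
\end{align*}
So here $u^5\Phi=\kappa(4N^2-1)^3(4N^2-12N+11)=-\kappa\,u^3\rho\,\Pi_-\Xi$, that is, $\psi(-1)=-\kappa$. Therefore $\psi=\kappa u$, which is (\ref{Phi}).
\end{proof}

\section{Proofs}\label{Proofs}

\subsection{The split case}
The first lemma is essentially the rigidity of $\D^4_\lu$, found in \cite{Ga00} and \cite[Proposition~6.2]{CL15}. We need it for all complex $n$.

\begin{lemma}\label{rigid}
Suppose that $M\cong M'$, and that $k=k'$ is an integer with $4\le k\le l-1$ or $-1\le k\le l-6$. Then $P=P'$.
\end{lemma}

\begin{proof}
By duality assume that $4\le k\le l-1$, and put $j=k-4$. By (\ref{lin}), $A_{j+2}=C_j$ at both points, so $A_jC_j$ and $C_j$ are linked. Thus $C_j=C'_j=0$ or $A_j=A'_j$. Either way $\gamma=\gamma'$.
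\end{proof}

\begin{lemma}\label{cut}
Suppose that $l\ge6$, $M\cong M'$, and $k\in\{0,\ldots,l-2\}$. Then, after moving $P$ or $P'$ within its $\approx$-class, $k=k'\in\{0,\ldots,l-2\}$.
\end{lemma}

\begin{proof}
Assume that $d:=k'-k\ne0$. First let $1\le k\le l-3$. Then $\hat A_{k-1}$, $\hat A_k$, and $\hat D_{k-1}$ vanish at $P$, and so at $P'$:
$$(d+1)A'_{k-1}=(d-1)A'_k=(d^2-1)\,z'D'_{k-1}=0.$$
If $d=\pm1$, this gives $P'=(3\delta^2,\delta\pm1)\approx(3(\delta\pm1)^2,\delta)$. Otherwise $A'_{k-1}=A'_k=0$, so $P'=(1-\delta^2,-\delta)$ and $D'_{k-1}=-2\gamma'$. Hence $\gamma'=0$, $\delta=\pm1$, and $P'\approx(0,\delta)$. In all cases $P'$ is related to a point of order $k$.

The same argument applies if $k'\in\{1,\ldots,l-3\}$. So by duality we may now assume that $k=0$ and $(k')_4\ne0$. By Proposition~\ref{nec},
$$A'_0=z'D'_0=C'_0=H'_0=(k'-4)\,z'E'_0=0.$$
If $k'=-1$, then $P'=(3\delta^2,\delta-1)$ as before. If not, (\ref{lin}) gives
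$$P'=\bigl(-\tfrac15(n-1)(n+3),\ -\tfrac15(3n+2)\bigr),\qquad(n+2)z'=0.$$
Thus $n\in\{1,-2,-3\}$. For $n=1$ we have $P'=(0,-1)\approx(0,1)$, and the latter point has order~$0$. For $n=-2$ we have $P'=(\frac35,\frac45)$ and $(k'-4)z'E'_0\ne0$. For $n=-3$ we have $P'=(0,\frac75)$ and $H'_0\ne0$. So the last two cases do not occur.
\end{proof}

\subsection{The non-split case}

\begin{prop}\label{six}
Let $l=6$, $M\cong M'$, and $P\not\approx P'$. Suppose that no point in the $\approx$-classes of $P$ and $P'$ has order in $\{0,\ldots,4\}$. Then Theorem~\ref{main}(iii) holds.
\end{prop}

\begin{proof}
The hypotheses are stable under duality, and Lemma~\ref{links} applies. If either point is $(3,0)$, replace it by $(0,1)$; Step~1 will show that this never happens. Let $L$ be the line through $P$ and $P'$. By Lemma~\ref{links}(i),
\begin{equation}\label{star}
\text{if $A_j$ vanishes at $P$ or $P'$, then it vanishes on all of $L$}\qquad(0\le j\le3).
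\end{equation}

\smallbreak\noindent{\em Step 1: $\gamma\gamma'\ne0$.}
Suppose that $\gamma=0$. Then $z'D'_0=z'D'_1=0$. The only common zero of $D_0$ and $D_1$ is $(3,0)$, so $\gamma'=0$. Let $j\in\{0,1\}$. If $n+j\notin\{0,-3\}$, then (\ref{gzero}) shows that $C_j$ and $\ell_j$ are linked. If $n+j\in\{0,-3\}$, then $A_{j+1}$ is non-constant on $L$, and we get the same conclusion from (\ref{star}) and the linkage of $A_{j+1}C_j$ with $H_j$. So $\ell_j$ is linked to $\delta^2-1$.

Since $P\not\approx P'$, the function $\delta^2-1$ vanishes at neither point. Hence $\ell_0$, $\ell_1$, and $\delta^2-1$ are all linked. The determinant of the linear polynomials $\ell_0$ and $\ell_1$ is $4(N^2-4)$. If it is non-zero, then $1$ and $\delta$ are linked. If $N=\pm2$, then $\delta\pm1$ and $\delta^2-1$ are linked. Both alternatives force $\delta=\delta'$, a contradiction.

From now on $W=Y_\pm=0$, and (\ref{star}) also holds for $D_0$, $D_1$, and $D_2$.

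\smallbreak\noindent{\em Step 2: $w\ne w'$.}
Suppose that $w=w'$. With $c=2(g+g')+4-5w(w-2N)$, one finds
$$5Y_+=k_5(c+w),\qquad5Y_-=k_{-1}(c-w).$$
By Lemma~\ref{rigid}, $k_5k_{-1}\ne0$, so $w=0$. Then $A_3=E=g$ on $L$ and $W=gg'$, which is non-zero by (\ref{star}). This is a contradiction.

Thus $\Lambda(p,s,1)^t=0$, and one of the factors of (\ref{det}) vanishes.

\smallbreak\noindent{\em Step 3: if $\Pi_\mp=0$, then $\sigma=\mp3$.}
By duality it suffices to exclude $\Pi_-=0$, $\sigma\ne-3$. In that case $A_0=(\sigma+3)k_{-1}$ and $E=(\sigma+3-w)k_{-1}$ on $L$. By (\ref{star}), $c:=(\sigma+3)k_{-1}k'_{-1}\ne0$, and we obtain
$$W=c\,(\sigma-2N)(\sigma-N+3),\qquad5Y_-=c\,(7\sigma-10N+18).$$
So $(N,\sigma)$ is $(-\frac92,-9)$ or $(-1,-4)$. In the first case $\Pi_+=0$ and $\sigma\ne3$, and the dual calculation gives the contradiction $N\in\{\frac92,1\}$. In the second case $L$ is the line $\gamma=3-6\delta$, on which
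$$A_0A_1A_2=3\delta(\delta+4)(2-5\delta),\qquad H_0=\tfrac35\delta(\delta+4)(10\delta-3).$$
The first function vanishes at neither point, by (\ref{star}), and the ratio of the two is injective. This contradicts Lemma~\ref{links}(ii).

Note that $\Pi_\mp=0$ and $\sigma=\mp3$ together imply $R=0$, and so $\rho=0$.

\smallbreak\noindent{\em Step 4: $\rho\ne0$.}
Suppose that $\rho=0$. The pair (\ref{dR}) then gives a solution of $\Lambda(p,s,1)^t=0$. It differs from the solution given by $\{P,P'\}$, so the first two columns of $\Lambda$ are dependent. Their minors in rows $1,2$ and in rows $1,3$ are
\begin{gather*}
-\tfrac98(\sigma^2-9)(27\sigma^2+40\sigma N-7),\\
\tfrac98(\sigma^2-9)(8\sigma N^2-\sigma^2N+21N-4\sigma^3+12\sigma).
\end{gather*}
If $\sigma^2\ne9$, the first gives $N=(7-27\sigma^2)/(40\sigma)$, and then the second gives $(\sigma^2-1)(4\sigma^2-49)=0$. Up to duality, three cases remain.

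(a) $(N,\sigma)=(\frac{37}{16},-\frac72)$. Here $\Pi_-=0$, contrary to Step~3.

(b) $(N,\sigma)=(\frac12,-1)$. On $L$ we have
$$\gamma D_1D_2=\tfrac{81}{16}\,w(w+1),\qquad A_2C_1=2w(w+1)(w-\tfrac25).$$
The first function vanishes at neither point, so their linkage forces $w=w'$.

(c) $\sigma=-3$. Here $L$ is the line $A_0=0$. Its point of order $-1$ is $(3n^2,n-1)$, which is $\approx$-related to a point of order~$0$. Hence $k_{-1}k'_{-1}\ne0$. The first row of (\ref{system}) gives $6p=(2N+3)(s-1)$. On $L$,
$$X_-/k_{-1}=-w^2+\tfrac15(12N+7)w-\tfrac25N(2N+3),\qquad A_2E/k_{-1}=4w^2-2w.$$
The equation $X_-\wedge A_2E=0$ therefore becomes $(2N+3)(4N+3-3s)=0$. If $3s=4N+3$, then $\{P,P'\}$ is the de Rham pair (\ref{dR}). If $2N+3=0$, then $p=0$, so $A_3=-6w$ violates (\ref{star}).

Each case is contradictory, so $\rho\,\Pi_-\Pi_+\ne0$.

\smallbreak\noindent{\em Step 5: the last factor.}
The line $L$ must now be of the form (\ref{uv}). By Lemma~\ref{residual}(i), $q_2\ne0$ and the roots of $q$ are $w$ and $w'$. Each line $A_j=0$ has $\rho=0$, so by (\ref{star}) none of $A_0,\ldots,A_3$ vanishes at either point. Hence $\Xi\ne0$, by Lemma~\ref{residual}(ii). By duality we may assume that $N\notin\{1,-2\}$. Then Lemmas~\ref{links}(ii) and~\ref{residual}(iii) give $v=0$.

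Therefore $N=0$, $w=\delta$, and $L$ is the line $\gamma=-1-2u$. On it,
$$q=(5\gamma-6)(\delta^2-1)-3\gamma^2.$$
As $(k)_5=(\delta+2)_5$, all the conditions of Theorem~\ref{main}(iii) hold.
\end{proof}

\subsection{The exceptional equivalences}

\begin{prop}\label{exc}
Under the conditions of Theorem~\ref{main}(iii), $M\cong M'$.
\end{prop}

\begin{proof}
After a conjugation we may assume that $z'=z$. At $n=-2$,
\begin{gather*}
A_0=D_0=\gamma+3\delta-3,\qquad A_1=\gamma+\delta-1,\qquad C_0=\gamma-\delta^2+\tfrac45\delta-\tfrac35.
\end{gather*}
The map $\delta\mapsto-\delta$ exchanges $A_j$ with $A_{3-j}$, $D_0$ with $D_2$, and $C_0$ with $C_1$. It fixes $D_1$ and $E_0$. Moreover,
$$A_0A_2C_1-A_1A_3C_0=\tfrac45\delta\bigl(3\gamma^2-(5\gamma-6)(\delta^2-1)\bigr)=0.$$
Put $\ep_j=\alpha_j\,(k')_j/(k)_j$, where
$$\alpha_0=\alpha_5=A_0/A_3,\qquad\alpha_1=\alpha_4=A_1/A_2,\qquad\alpha_2=\alpha_3=1.$$
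These scalars are non-zero, and the relations above show that $\hat A_j$, $\hat D_j$, $\hat C_j$, and $\hat E_0$ have the multipliers listed in Proposition~\ref{nec}(i).

Let $V=V_{-2}\oplus V_{-1}$. Let $\pi$ send its generators to $\xi_0$ and $\xi_1$, and let $\pi'$ send them to $\ep_0\xi'_0$ and $\ep_1\xi'_1$. By Lemma~\ref{steps}, a lowest weight vector of weight $i-2\le3$ with $\pi$-image $c\,\xi_i$ has $\pi'$-image $c\,\ep_i\xi'_i$. Those of higher weight are killed by both maps. Those of weight at most $0$ are the multiples of the two generators and of $S_2\xi\in V_{-2}$, and these are not killed. So the kernels satisfy the hypothesis of Lemma~\ref{suff}.

It remains to prove surjectivity. The image of $\pi$ contains every $\xi_j$, because no $\hat A_j$ is zero. By the proof of Lemma~\ref{steps}, $S_2\xi\in e_{-1}U_3\xi$, so the image also contains a vector $x\xi_2+\zeta\xi_3$. Thus it contains lifts of generators of all of $\F_{-2},\ldots,\F_3$, and $\pi$ is onto. The same holds for $\pi'$.
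\end{proof}

\begin{proof}[Proofs of Theorem~\ref{main} and Corollaries~\ref{nonres} and~\ref{sharp}]
Conditions (i) and (ii) are sufficient by Section~\ref{Dfns}, and (iii) is sufficient by Proposition~\ref{exc}.

Conversely, let $M\cong M'$ and $P\not\approx P'$. Suppose that one of the two $\approx$-classes contains a point with order in $\{0,\ldots,l-2\}$. By Lemma~\ref{cut} we may assume that $k=k'\in\{0,\ldots,l-2\}$. Lemma~\ref{rigid} gives $l-5\le k\le3$, and (\ref{tri}) gives the two equivalences in (ii).

If there is no such point, then Proposition~\ref{six} applies to every length~6 subquotient of the order filtration. So $n+j=-2$ for all $0\le j\le l-6$. Hence $l=6$ and (iii) holds. This proves the theorem. Corollary~\ref{sharp} follows, as the modules in (ii) are decomposable.

By \cite[Proposition~3.3]{CL15}, two non-resonant subquotients of length at most~4 are equivalent exactly when each of their functions $\hat A_j$ and $\hat D_j$ vanishes on both or on neither. For $\D^1_\lu$ there are no such functions. Up to constants, for $\D^2_\lu$ there is only $\gamma-3(\delta-1)^2$, and for $\D^3_\lu$ they are
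$$\gamma-3(\delta-1)^2,\qquad z\bigl(\gamma-3(\delta-1)^2\bigr),\qquad\gamma-(\delta-1)(3\delta-7).$$
So for $\delta=\delta'$ and $\gamma\ne\gamma'$, we have $\D^k_\lu\cong\D^k_\lup$ if and only if $\gamma,\gamma'\notin Z_k(\delta)$. Duality treats the other summand, and Corollary~\ref{nonres} follows.
\end{proof}

\subsection{Length 5}

\begin{proof}[Proof of Theorem~\ref{five}]
We first show that $M\cong M'$ if and only if there are scalars $\ep_j$ satisfying (i) and, when $n\in\{0,-1\}$, the condition on $\delta z$ and the equations (\ref{zeta}) for $j=-n$ and some $\zeta$. Necessity was shown in Section~\ref{Steps}.

For sufficiency, take $V=\bigoplus_{j=0}^4V_{n+j}$, replacing $V_0$ by $\tilde V_0$ if it occurs. On the $j$th summand define
$$\pi(\xi)=\xi_j,\quad\pi(\eta)=x\xi_j,\qquad\pi'(\xi)=\ep_j\xi'_j,\quad\pi'(\eta)=\ep_j(x\xi'_j+\zeta\xi'_{j+1}).$$
Both maps are onto. We have $\tilde V_0/V_0\cong V_1$, and the generator of $V_1$ does not lift to a lowest weight vector. So by Lemma~\ref{steps}, the lowest weight vectors of $\tilde V_0$ of weight at most~4 are spanned by those of $V_0$ together with $\omega_3$ and $\omega_4$. Our conditions thus say that each lowest weight vector of weight $n+i$ with $\pi$-image $c\,\xi_i$ has $\pi'$-image $c\,\ep_i\xi'_i$. As $\operatorname{Re}n>-2$, the only lowest weight vectors whose weights have non-positive real part are multiples of the generators $\xi$, which are not killed. Hence Lemma~\ref{suff} applies.

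It remains to eliminate $\zeta$. If $n=-1$, only $r=3$ occurs in (\ref{zeta}). This equation is always soluble if $d_3=-\hat A_2\ne0$. If $\hat A_2=0$, then by (\ref{c3}) it is the last condition in (iii).

If $n=0$, then $r=3$ and $r=4$ occur. If $(d_3,d_4)\ne(0,0)$, the two equations are soluble exactly when $\bar c_4d_3-\bar c_3d_4=-3\hat H_0$ has the multiplier in (ii). If $d_3=d_4=0$, that is, $\hat A_1=\hat D_1=0$, then $(k)_4=0$ or $P=(0,-1)$. In both cases $\bar c_3=\bar c_4=0$: use (\ref{c3}), the divisibility of $\bar c_4$ by $(k)_4$, and the formula $\bar c_4=-\frac95(k)_4\ell_0$ at $z=0$, which follows from (\ref{gzero}). The same is true at $P'$. So here (\ref{zeta}) and the condition on $\hat H_0$ both hold trivially.
\end{proof}

\section{Remarks}\label{Remarks}

A generic class in length~5 is cut out by a conic in the pencil spanned by $A_0A_2$ and $C_0$ and a cubic in the pencil spanned by $A_0A_1A_2$ and $\gamma D_0D_1$. In \cite{CL15} such a class is said to have six points. However, by (\ref{lin}) both curves always pass through $(3n^2,n-1)$ and $(3(n+3)^2,n+4)$. These two points satisfy $A_0A_2=0$ and lie in no generic class. Hence a generic class has at most four points.

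We have not treated the lacunary subquotients of \cite{CL15}, nor the supersymmetric analog of the conjecture stated in \cite{Co13}. The continuous invariants in \cite{Co13} are all given by pencils of conics, so the method of Section~\ref{Secants} may be useful there.

\end{document}
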